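# Plane Subdrawings of Separable Drawings

Claude

*Autonomous unpublished manuscript*

## Abstract

Bergold, Felsner, M. Reddy, Orthaber, and Scheucher conjectured that every simple drawing of $K_n$ has a plane Hamiltonian subdrawing with $2n-3$ edges, and they proved this for convex drawings. We prove it for the larger class of separable drawings, together with a version for Hamiltonian paths with prescribed ends.

Our main result concerns the number of plane structures. For every degree sequence, a separable drawing has at least as many plane multigraphs as a point set in convex position. Hence convex position minimizes the number of plane subdrawings and the number of plane matchings of each size. In particular, every convex drawing of $K_{2k}$ has at least $\frac1{k+1}\binom{2k}{k}$ plane perfect matchings. All these counting bounds are tight. We do not settle any of these questions for general simple drawings.

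## 1 Introduction

A drawing of a graph on the sphere is *simple* if its edges are simple curves that pass through no other vertices, and any two edges meet at most once, in a common end or in a proper crossing. A subdrawing is *plane* if no two of its edges cross. Much of the work on plane subdrawings is guided by the following conjecture.

**Conjecture 1.1** (Rafla [11]). *For $n\ge3$, there is a plane Hamiltonian cycle in every simple drawing of $K_n$.*

The best published bounds for arbitrary simple drawings give plane paths of length $\Omega(\log n/\log\log n)$ [1, 13] and plane matchings of size $\Omega(\sqrt n)$ [1]. Aichholzer, Orthaber, and Vogtenhuber [3] conjectured that any two vertices are joined by a plane Hamiltonian path. Bergold et al. [6] proved both conjectures for the *convex drawings* of Arroyo et al. [5]. These are the drawings in which every triangle has a side that contains all edges between the vertices in that side. They also proposed the following strengthening and verified it for convex drawings.

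**Conjecture 1.2** (Bergold et al. [6]). *For $n\ge3$, every simple drawing of $K_n$ has a plane subdrawing with $2n-3$ edges that contains a Hamiltonian cycle.*

**Separable drawings.** An edge $e$ is a *separator edge* if it lies on a simple closed curve that has at most one point in common with each other edge. A simple drawing is *separable* if all its edges are separator edges. Aichholzer, Orthaber, and Vogtenhuber [4] introduced this class and showed that it contains all convex drawings and all 2-page book drawings. They also proved that separable drawings of $K_n$ have a plane Hamiltonian cycle and a plane Hamiltonian path between any two vertices.

**Counting plane structures.** Let $\mathcal C_n$ be the straight-line drawing of $K_n$ on points $1,\dots,n$ in convex position, labeled in cyclic order. García, Noy, and Tejel [9] showed that $\mathcal C_n$ has the fewest plane perfect matchings among all straight-line drawings of $K_n$. Aichholzer et al. [2] proved the same for the number of all plane subgraphs, and for several other families. We are not aware of corresponding results for convex or separable drawings.

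### Our contribution

In Section 2 we prove Conjecture 1.2 for separable drawings (Theorem 2.4). We derive it from a statement about Hamiltonian paths with prescribed ends (Theorem 2.3).

In Section 3 we give the edges of a separable drawing lengths such that resolving a crossing always decreases the total length (Theorem 3.1).

In Section 4 we show that, whenever such lengths exist, the plane multigraphs span a polynomial space that does not depend on the drawing. This yields our main result: for every degree sequence, no separable drawing has fewer plane multigraphs than $\mathcal C_n$ (Theorem 4.1). Tight bounds for plane matchings (Corollary 4.4) and for all plane subdrawings (Corollary 4.5) follow. Bounds for the other families treated in [2], such as spanning trees, do not follow from our argument.

These results fall short of Conjectures 1.1 and 1.2 in full generality. Every proof below uses separator edges or the existence of suitable lengths.

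## 2 Hamiltonian paths and cycles

Throughout, $\mathcal D$ is a simple drawing of $K_n$ on the vertex set $V=\{1,\dots,n\}$, and $\mathcal D[X]$ is the subdrawing induced by $X\subseteq V$. Induced subdrawings of a separable drawing are separable, because the same closed curves can be used. We need only one consequence of the definition, which also underlies the arguments in [4].

**Lemma 2.1.** *Let $uv$ be a separator edge. There are sets $X,Y$ with $X\cup Y=V$ and $X\cap Y=\{u,v\}$ such that no edge of $\mathcal D[X]$ crosses an edge of $\mathcal D[Y]$.*

*Proof.* Let $\gamma$ be a closed curve witnessing that $uv$ is a separator edge. No third vertex $w$ lies on $\gamma$, since otherwise $uw$ would meet $\gamma$ twice. Let $X$ and $Y$ be the sets of vertices in the two closed discs bounded by $\gamma$.

Consider an edge $f\ne uv$ with both ends in one closed disc. If $f$ had a point outside this disc, then both subarcs from that point to the ends of $f$ would meet $\gamma$. This would give two common points, so $f$ stays in the disc.

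Thus the edges of $\mathcal D[X]$ and of $\mathcal D[Y]$ lie in different closed discs, and apart from $uv$ each of them has at most one point on $\gamma$. A common interior point of two distinct such edges, one from each disc, would be a touching and not a proper crossing. ∎

We call $(X,Y)$ a *split at $uv$*. One of the two sets may equal $\{u,v\}$. Since $uv$ belongs to both subdrawings, it is uncrossed in each of them. Hence every edge crossing $uv$ has one end in $X\setminus Y$ and one end in $Y\setminus X$.

The second tool holds in all simple drawings.

**Lemma 2.2** (Fulek and Ruiz-Vargas [8]; see also [10]). *Let $H$ be a connected plane subdrawing of $\mathcal D$ with at least two vertices, and let $v$ be a vertex not in $H$. Then at least two edges from $v$ to vertices of $H$ cross no edge of $H$.*

Building a Hamiltonian path by recursive splitting is the method of [4]. Lemma 2.2 lets us gain one further edge in every step.

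**Theorem 2.3.** *Let $s,t$ be distinct vertices of a separable drawing $\mathcal D$ of $K_n$. Then $\mathcal D$ has a plane subdrawing with $2n-3$ edges that contains a Hamiltonian path from $s$ to $t$.*

*Proof.* We use induction on $n$. For $n=2$ we take the edge $st$. For $n\ge3$ we choose a vertex $w\notin\{s,t\}$ and a split $(X,Y)$ at $sw$, named so that $t\in X$. Both $Y$ and $X\setminus\{s\}$ have at least two and at most $n-1$ vertices. By induction there are

- a plane subdrawing $H_Y$ of $\mathcal D[Y]$ with $2|Y|-3$ edges that contains a path from $s$ to $w$ through all of $Y$, and
- a plane subdrawing $H_X$ of $\mathcal D[X\setminus\{s\}]$ with $2|X|-5$ edges that contains a path from $w$ to $t$ through all of $X\setminus\{s\}$.

By Lemma 2.2, two edges from $s$ to $X\setminus\{s\}$ do not cross $H_X$. Let $sx$ be one of them with $x\ne w$. Then $H_X+sx$ is a plane subdrawing of $\mathcal D[X]$ that shares no edge with $H_Y$. By Lemma 2.1, the union of $H_X+sx$ and $H_Y$ is plane.

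The two paths share only the vertex $w$, so together they form a Hamiltonian path from $s$ to $t$. Since $|X|+|Y|=n+2$, the number of edges in the union is
$$(2|Y|-3)+(2|X|-5)+1=2n-3. \qquad ∎$$

**Theorem 2.4.** *For $n\ge3$, every separable drawing of $K_n$ has a plane subdrawing with $2n-3$ edges that contains a Hamiltonian cycle.*

*Proof.* Take a split $(X,Y)$ at any edge $uv$, and apply Theorem 2.3 to $\mathcal D[X]$ and $\mathcal D[Y]$ with the ends $u$ and $v$. The union of the two resulting subdrawings is plane. They share at most the edge $uv$, so the union has at least
$$(2|X|-3)+(2|Y|-3)-1=2n-3$$
edges. The two paths from $u$ to $v$ are internally disjoint and cover $V$. As $n\ge3$, at most one of them is a single edge, so they form a Hamiltonian cycle. If the union has $2n-2$ edges, we delete one that is not on this cycle. ∎

The number $2n-3$ is best possible in both theorems, since the plane subdrawings of $\mathcal C_n$ are outerplanar.

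## 3 Length functions

A *length function* for $\mathcal D$ assigns a real number $\ell(e)$ to every edge $e$ such that, whenever $ab$ crosses $cd$,
$$\ell(ab)+\ell(cd)>\ell(ac)+\ell(bd)\qquad\text{and}\qquad \ell(ab)+\ell(cd)>\ell(ad)+\ell(bc). \tag{1}$$

In a straight-line drawing, Euclidean length has this property. Van Leeuwen and Schoone [14] analyzed the untangling of tours with a combinatorial substitute, the number of spanned lines that meet an edge. We adapt their idea.

A *separation* of $\mathcal D$ is a partition $\{A,B\}$ of $V$ such that no edge of $\mathcal D[A]$ crosses an edge of $\mathcal D[B]$. It *cuts* the edges that have one end in each part.

**Theorem 3.1.** *Let $\mathcal D$ be a simple drawing of $K_n$ in which every crossing involves at least one separator edge. Let $\ell(e)$ be the number of separations that cut $e$. Then $\ell$ is a length function. In particular, every separable drawing of $K_n$ has a length function.*

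*Proof.* Let $ab$ cross $cd$. By symmetry it suffices to prove the first inequality in (1), and we may assume that $ab$ is a separator edge. We compare how many of $ab,cd$ and how many of $ac,bd$ are cut by a fixed separation.

**Case 1: Both $ab$ and $cd$ are cut.** Trivially at most two of $ac,bd$ are cut.

**Case 2: Exactly one of $ab,cd$ is cut.** Then one part contains exactly three of the four vertices, so exactly one of $ac,bd$ is cut.

**Case 3: Neither $ab$ nor $cd$ is cut.** The two edges cross, so they cannot lie in different parts. Hence all four vertices lie in one part, and neither $ac$ nor $bd$ is cut.

Summing over all separations gives the inequality with "$\ge$". For strictness, take a split $(X,Y)$ at $ab$. Since $cd$ crosses $ab$, we can name the sets so that $c\in X\setminus Y$ and $d\in Y\setminus X$. By Lemma 2.1, the partition $\{X\setminus\{b\},\,Y\setminus\{a\}\}$ is a separation. It cuts $ab$ and $cd$, but neither $ac$ nor $bd$. ∎

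Length functions also exist for other drawings. In the *twisted drawing* of $K_n$, the crossing pairs are $ad$ and $bc$ for $a<b<c<d$. Here $\ell(ij)=(j-i)^2$ works. Indeed,
$$\ell(ad)+\ell(bc)-\ell(ac)-\ell(bd)=2(b-a)(d-c)>0,$$
and $\ell(ad)>\ell(ab)+\ell(cd)$ because $d-a>(b-a)+(d-c)$.

## 4 Counting plane subdrawings

A *multigraph* on $V$ is a finite multiset of edges of $K_n$. It is *plane in $\mathcal D$* if no two of its distinct edges cross. For $\mathbf d=(d_1,\dots,d_n)\in\mathbb Z_{\ge0}^n$, let $N(\mathcal D,\mathbf d)$ be the number of multigraphs that are plane in $\mathcal D$ and have degree $d_v$ at every vertex $v$.

**Theorem 4.1.** *Let $\mathcal D$ be a simple drawing of $K_n$ with a length function, for example a separable drawing. Then for every $\mathbf d\in\mathbb Z_{\ge0}^n$,*
$$N(\mathcal D,\mathbf d)\ \ge\ N(\mathcal C_n,\mathbf d).$$

For the proof we work in the ring $\mathbb Q[x_1,\dots,x_n,y_1,\dots,y_n]$ and put $[ab]=x_ay_b-x_by_a$. Then $[ba]=-[ab]$, and expanding both sides verifies the Plücker relation
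$$[ab][cd]=[ac][bd]-[ad][bc]. \tag{2}$$

To a multigraph $M$ we assign the polynomial
$$p_M=\prod_{ab\in M,\ a<b}[ab],$$
where edges are taken with multiplicity. Let $R_{\mathbf d}$ be the vector space spanned by the polynomials $p_M$ of all multigraphs with degree sequence $\mathbf d$. This space does not depend on any drawing.

**Lemma 4.2.** *If $\mathcal D$ has a length function, then $R_{\mathbf d}$ is spanned by the polynomials $p_M$ for which $M$ has degree sequence $\mathbf d$ and is plane in $\mathcal D$.*

*Proof.* Let $W$ be the span of these polynomials, and suppose $W\ne R_{\mathbf d}$. There are only finitely many multigraphs with degree sequence $\mathbf d$. Among those with $p_M\notin W$, we choose $M$ of minimum total length.

This $M$ is not plane, so it contains two crossing edges $ab$ and $cd$. Their four ends are distinct because $\mathcal D$ is simple. We remove one copy of each of these edges. Let $M'$ arise by then adding $ac$ and $bd$, and let $M''$ arise by adding $ad$ and $bc$ instead.

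Both multigraphs have degree sequence $\mathbf d$, and by (1) both are shorter than $M$. Hence $p_{M'},p_{M''}\in W$. By (2) we have $p_M=\pm p_{M'}\pm p_{M''}\in W$, a contradiction. ∎

For convex position the spanning set is a basis. This is classical and goes back to Rumer, Teller, and Weyl [12]. We include the short proof.

**Lemma 4.3.** *The polynomials $p_M$ for which $M$ is plane in $\mathcal C_n$ are linearly independent.*

*Proof.* Let $r_v$ be the number of edges of $M$ from $v$ to larger vertices, and $l_v$ the number of edges from $v$ to smaller vertices. We use the lexicographic monomial order with $x_1>\dots>x_n>y_1>\dots>y_n$. For $a<b$, the leading monomial of $[ab]$ is $x_ay_b$. So the leading monomial of $p_M$ is $\prod_v x_v^{r_v}y_v^{l_v}$.

Polynomials with distinct leading monomials are linearly independent. It therefore suffices to show that a multigraph $M$ that is plane in $\mathcal C_n$ is determined by the numbers $r_v$ and $l_v$.

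This is clear if $M$ is empty. Otherwise, let $b$ be the smallest vertex with $l_b>0$, and let $a$ be the largest vertex with $a<b$ and $r_a>0$. Suppose $ab\notin M$. By the choice of $a$, there is then an edge $a'b\in M$ with $a'<a$. By the choice of $b$, there is an edge $ab'\in M$ with $b'>b$. Since $a'<a<b<b'$, these two edges cross in $\mathcal C_n$, a contradiction. Thus $ab\in M$. We remove one copy of it and conclude by induction. ∎

*Proof of Theorem 4.1.* Lemmas 4.2 and 4.3 give
$$N(\mathcal D,\mathbf d)\ \ge\ \dim R_{\mathbf d}\ \ge\ N(\mathcal C_n,\mathbf d).$$
Separable drawings have a length function by Theorem 3.1. ∎

If all degrees are $0$ or $1$, then the multigraphs are matchings.

**Corollary 4.4.** *Every separable drawing of $K_n$, and hence every convex drawing, has at least*
$$\binom{n}{2k}\frac1{k+1}\binom{2k}{k}$$
*plane matchings with $k$ edges. Equality holds for $\mathcal C_n$.*

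*Proof.* A set of $2k$ points in convex position has exactly $\frac1{k+1}\binom{2k}{k}$ plane perfect matchings. We sum Theorem 4.1 over the indicator vectors of all $2k$-element subsets of $V$. ∎

By allowing multiple edges, Theorem 4.1 also controls the number of ordinary plane subdrawings. Let
$$Z(\mathcal D,\lambda)=\sum_H\lambda^{|H|},$$
where $H$ ranges over all plane sets of edges of $\mathcal D$, including the empty set.

**Corollary 4.5.** *Let $\mathcal D$ be a separable drawing of $K_n$ and let $\lambda>0$. Then*
$$Z(\mathcal D,\lambda)\ \ge\ Z(\mathcal C_n,\lambda).$$
*The inequality is strict if some four vertices of $\mathcal D$ induce no crossing. In particular, $\mathcal C_n$ has the fewest plane subdrawings among all separable drawings of $K_n$. The inequality also holds if both sums are restricted to edge sets that cover every vertex.*

*Proof.* Put $q=\lambda/(1+\lambda)$. Then $0<q<1$ and $q+q^2+\dots=\lambda$. A plane multigraph is a plane set of edges together with a positive multiplicity for each of them. Therefore
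$$Z(\mathcal D,\lambda)=\sum_{M\text{ plane in }\mathcal D}q^{|M|}=\sum_{\mathbf d}N(\mathcal D,\mathbf d)\,q^{(d_1+\dots+d_n)/2}.$$
The same identity holds for $\mathcal C_n$, and Theorem 4.1 compares the two convergent series term by term.

If four vertices induce no crossing, then the coefficient for their indicator vector is $3$ for $\mathcal D$ and $2$ for $\mathcal C_n$, which gives strictness. The choice $\lambda=1$ counts plane subdrawings. For the last claim we sum only over those $\mathbf d$ whose entries are all positive. ∎

The number of plane subdrawings of $\mathcal C_n$ is $\Theta\big((6+4\sqrt2)^n\,n^{-3/2}\big)$ [7]. So every convex drawing of $K_n$ has $\Omega(11.65^n)$ plane subdrawings. Both corollaries hold, with the same proofs, for every drawing that has a length function.

## 5 Conclusion

For separable drawings, we proved Conjecture 1.2 and determined the minimum number of plane matchings, of plane subdrawings, and of plane multigraphs with any given degrees. We did not prove the other closing conjecture of [6] for this class. It asks, for every $3\le k\le n$, for a plane $k$-cycle with no vertices in the interior of one of its sides.

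The counting argument uses the drawing only in Lemma 4.2, where the length function guarantees that resolving crossings terminates. We have no such guarantee for arbitrary simple drawings, and we close with two questions.

**Question 5.1.** *Does every simple drawing of $K_{2k}$ have at least $\frac1{k+1}\binom{2k}{k}$ plane perfect matchings?*

**Question 5.2.** *Does every simple drawing of $K_n$ have at least as many plane subdrawings as $\mathcal C_n$?*
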